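\documentclass[10pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\xx}{\mathbf{x}}
\newcommand{\yy}{\mathbf{y}}
\newcommand{\ub}{\mathbf{u}}
\newcommand{\vb}{\mathbf{v}}
\newcommand{\ww}{\mathbf{w}}
\newcommand{\zz}{\mathbf{z}}
\newcommand{\sbf}{\mathbf{s}}
\newcommand{\tb}{\mathbf{t}}
\newcommand{\cb}{\mathbf{c}}
\newcommand{\eb}{\mathbf{e}}
\newcommand{\VV}{\mathcal{S}_+}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\I}{\mathrm{I}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\scalar}[1]{\left\langle#1\right\rangle}
\newcommand{\step}[1]{\par\medskip\noindent\textbf{Step #1.}\ }

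\title[Automatic smoothness in independence characterizations]{Automatic smoothness in independence characterizations of random vectors and matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Suppose that a diffeomorphism sends independent random vectors to independent random vectors. Under a rank condition on its partial derivatives, and with no assumption on the laws, we prove that all these vectors have strictly positive smooth densities on immersed submanifolds of one common dimension. As an application, we construct a matrix version of the map $H_I^+$, which heads the Sasada--Uozumi hierarchy of independence preserving maps, and show that it characterizes generalized beta random matrices without assuming that densities exist.
\end{abstract}

\maketitle

\section{Introduction}
Let $X$ and $Y$ be independent random vectors in $\R^n$. By the theorem of Kac and Bernstein, if $X+Y$ is independent of $X-Y$, then $X$ and $Y$ are Gaussian with a common covariance matrix (see \cite{KLR}). Nothing is assumed here about the laws, and the covariance may be singular. A part of the conclusion is therefore a regularity statement: $X$ and $Y$ have positive smooth densities on two affine subspaces of equal dimension.

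In the general problem of this kind one is given a diffeomorphism $\psi$ and looks for all independent $X$, $Y$ such that $(U,V)=\psi(X,Y)$ has independent components. Once positive continuous densities are known to exist, the problem becomes the functional equation
\begin{align}\label{intro}
\log f_X(x)+\log f_Y(y)=\log f_U(u)+\log f_V(v)+\log|\det D\psi(x,y)|,
\end{align}
where $(u,v)=\psi(x,y)$. The question studied in this paper is whether independence alone leads to \eqref{intro}.

On the line, the main examples are the Lukacs map \cite{Lu55}, the maps of Matsumoto--Yor type found by Koudou and Vallois \cite{KV12}, and the Yang--Baxter maps of Sasada and Uozumi \cite{SU24}. They all descend from a single map, called $H_I^+$, by specialization and limits \cite{SU24}. Their laws have been determined without regularity assumptions, each time by an integral transform designed for the map at hand; see \cite{Lu55,LW00,LW24,KW25,KLPW}.

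For random matrices, the converse theorems start from \eqref{intro}. This is so for the Matsumoto--Yor property \cite{LW00,K17}, for the Lukacs property \cite{BW02,K13,K16a}, for the beta law \cite{K16b}, and for the two properties of Kummer and Wishart matrices \cite{K18,KP20}. In particular, Ko{\l}odziejek \cite{K18} proved Koudou's conjecture \cite{Kou12} for laws with continuous, strictly positive densities. The recent characterization of matrix GIG laws in \cite{LPW} requires positive, twice differentiable densities. The theorems of \cite{OR62,CL96} avoid densities, but they assume instead that the quotient has an invariant law.

The general methods known to us also begin with functions rather than measures. J\'arai's theory \cite{Ja05} passes from measurable to smooth solutions of a functional equation. Gyotoku \cite{Gy26} treats real variables with positive continuous densities by identifying \eqref{intro} with the Abelian equation of a planar web.

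Our first main result, Theorem \ref{main}, concerns any number of random vectors of any dimension, and arbitrary laws. For two vectors it reads as follows. \emph{If the four partial derivatives of $\psi$ are invertible, and both $(X,Y)$ and $(U,V)$ have independent components, then $X$, $Y$, $U$, $V$ have strictly positive $C^\infty$ densities on immersed submanifolds of the same dimension.} Thus fractal laws never occur, and every solution of the probabilistic problem is a smooth solution of \eqref{intro} for a restriction of $\psi$. The word ``immersed'' cannot be replaced by ``embedded''.

The theorem has a local form, which applies to analytic maps whose partial derivatives may degenerate on a hypersurface. For the admissible maps defined in Section 2 we obtain a dichotomy (Theorem \ref{dich}). Either $X$ and $Y$ are both carried by countably many submanifolds of lower dimension, or all four laws have positive analytic densities on their whole domains. The solutions of the second kind form an exponential family with at most $n(n+5)/2$ parameters.

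The second main result, Theorem \ref{beta}, is a new characterization. Sasada and Uozumi \cite{SU24} proposed extending $H_I^+$ to positive definite matrices. We construct such an extension and show that, apart from lower-dimensional solutions, it preserves independence exactly for a three-parameter family of matrix generalized beta laws. A boundary case is a matrix version of the generalized beta property of \cite{KV12}. We do not list the lower-dimensional solutions of this map, and we do not claim the Yang--Baxter equation for it.

The proof of Theorem \ref{main} first shows that small balls have comparable masses under all the laws. The set of points of positive lower density is then shown to be invariant under certain flows. Two borrowed ideas enter here. The use of Lusin's theorem in Lemma \ref{cont} and the averaging in Step 4 follow the Steinhaus-type arguments of \cite{Ja05}. The construction of submanifolds from limiting directions is modelled on Cartan's closed subgroup theorem; compare \cite{RSS}. In the matrix equation we use boundary limits in the spirit of \cite{K18}, and a reduction to orthonormal frames which recalls \cite{K13}.

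Section 2 fixes the notation and introduces the matrix map. Section 3 contains the regularity theorem, and Section 4 treats the functional equations. The dichotomy is proved in Section 5 and the matrix characterization in Section 6.

\section{Notation and preliminaries}
Let $k\ge2$, let $M_1,\dots,M_{2k}$ be open subsets of $\R^n$, and let
$$\psi\colon M_1\times\dots\times M_k\to M_{k+1}\times\dots\times M_{2k}$$
be a $C^\infty$ diffeomorphism. A \emph{solution} is a family of Borel probability measures $\mu_i$ on $M_i$ such that $\psi$ maps $P=\mu_1\otimes\dots\otimes\mu_k$ to $\mu_{k+1}\otimes\dots\otimes\mu_{2k}$.

We attach $2k$ coordinates to a point $x=(x_1,\dots,x_k)$ by putting $(x_{k+1},\dots,x_{2k})=\psi(x)$. The index sets $\{1,\dots,k\}$ and $\{k+1,\dots,2k\}$ are the two \emph{sides}. If $i$ and $j$ are on different sides, then $x_j$ is a function of the coordinates on the side of $i$. We draw an arrow $i\to j$ when the $n\times n$ matrix $\partial x_j/\partial x_i$ is invertible at $x$.

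The point $x$ is \emph{regular} if this directed graph is strongly connected and every vertex receives at least two arrows. The definition is symmetric in $\psi$ and $\psi^{-1}$. For $k=2$ it says that the four blocks of $D\psi$ are invertible or, equivalently, that any two of $x_1,\dots,x_4$ are local coordinates.

For $k=2$ we call $\psi$ \emph{admissible} if it is real analytic, the sets $M_i$ are connected, and each set $\{x_1\}\times M_2$ and each set $M_1\times\{x_2\}$ contains a regular point.

A \emph{submanifold} is an injectively immersed, second countable $C^\infty$ manifold, not necessarily connected. Its volume measure is induced by the Euclidean metric, and is the counting measure in dimension $0$. A subset of $\R^n$ is \emph{thin} if it lies in a countable union of submanifolds of dimension less than $n$. A measure is thin if it is carried by a thin set. The zero set of a non-zero analytic function $f$ on a connected open set is thin, since it is covered by the hypersurfaces $\{\partial^\alpha f=0,\ \nabla\partial^\alpha f\ne0\}$.

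We write $B(\xi,\rho)$ for closed balls. The following facts hold for finite Borel measures $\mu$, $\nu$ on $\R^n$ \cite[Theorem 2.12 and Lemma 2.13]{Ma95}.
\begin{itemize}
\item[(D1)] For $\nu$-a.e.\ $\xi$, the ratio $\mu(B(\xi,\rho))/\nu(B(\xi,\rho))$ has a finite limit as $\rho\to0$.
\item[(D2)] If the lower limit of this ratio is at most $K$ at every point of a Borel set $A$, then $\mu(A)\le K\nu(A)$.
\end{itemize}

We turn to matrices. Bold letters denote real symmetric $r\times r$ matrices, with $\scalar{\xx,\yy}=\tr(\xx\yy)$. Let $\VV$ be the positive definite cone, and let
$$\DD=\{\xx\in\VV\colon \I-\xx\in\VV\},\qquad \xx\circ\yy=\xx^{1/2}\yy\,\xx^{1/2},\qquad \kappa=\frac{r+1}2.$$
Scalar functions act on symmetric matrices through the spectral theorem. The maps $\yy\mapsto\xx\circ\yy$ and $\xx\mapsto\xx^{-1}$ have Jacobians $\det(\xx)^\kappa$ and $\det(\xx)^{-2\kappa}$. On $\DD$ we use the measure
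$$\lambda(\mathrm d\xx)=\det(\xx)^{-\kappa}\det(\I-\xx)^{-\kappa}\,\mathrm d\xx.$$

Fix distinct $a,b\ge0$, and put $\ell_a(t)=t+a(1-t)$ and $g=\ell_b/\ell_a$. For $\xx,\yy\in\DD$ we define $(\ub,\vb)=\psi_{a,b}(\xx,\yy)$ by
\begin{align}\label{map}
\begin{split}
\ub\circ\vb&=\xx\circ\yy=:\ww,\\
(\I-\ub)^{-1}-(\I-\ww)^{-1}&=g(\ww)\circ\left((\I-\xx)^{-1}-(\I-\ww)^{-1}\right).
\end{split}
\end{align}

\begin{proposition}\label{inv}
The map $\psi_{a,b}$ is an analytic diffeomorphism of $\DD^2$ which preserves $\lambda\otimes\lambda$. Moreover, $\det(\xx)\det(\yy)=\det(\ub)\det(\vb)$ and
\begin{align*}
\frac{\det(\I-\xx)}{\det(\xx)\det\ell_b(\yy)}&=\frac{\det(\I-\ub)}{\det(\ub)\det\ell_a(\vb)},&
\frac{\det(\xx)\det(\I-\yy)}{\det\ell_a(\xx)}&=\frac{\det(\ub)\det(\I-\vb)}{\det\ell_b(\ub)}.
\end{align*}
\end{proposition}
\begin{proof}
Put $\zz=(\I-\xx)^{-1}-(\I-\ww)^{-1}$. The condition $\xx,\yy\in\DD$ means that $0<\ww<\xx<\I$. Hence $(\xx,\yy)\mapsto(\ww,\zz)$ is an analytic diffeomorphism of $\DD^2$ onto $\DD\times\VV$. In these coordinates $\psi_{a,b}$ is $(\ww,\zz)\mapsto(\ww,g(\ww)\circ\zz)$. This is a diffeomorphism which preserves $\ww$ and the measure
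$$\det(\zz)^{-\kappa}\,\mathrm d\ww\,\mathrm d\zz=\det(\ww)^\kappa\det(\I-\ww)^\kappa\,\lambda(\mathrm d\xx)\lambda(\mathrm d\yy).$$
So it preserves $\lambda\otimes\lambda$ and $\det(\xx)\det(\yy)$. The value of $\det(\zz)$ used above comes from the first of the identities
\begin{align*}
\zz&=(\I-\xx)^{-1}\,(\xx\circ(\I-\yy))\,(\I-\ww)^{-1},\\
\zz+\ell_a(\ww)(\I-\ww)^{-1}&=(\I-\xx)^{-1}\,\ell_a(\xx),\\
\zz+\ww\,\ell_b(\ww)^{-1}(\I-\ww)^{-1}&=(\I-\xx)^{-1}\,(\xx\circ\ell_b(\yy))\,\ell_b(\ww)^{-1}.
\end{align*}
In the last one, both sides equal $(\I-\xx)^{-1}-b\,\ell_b(\ww)^{-1}$.

Applying $g(\ww)\,\circ$ to the left-hand sides gives the left-hand sides of the same identities for $(\ub,\vb)$, with $a$ and $b$ interchanged. Now take determinants. The third identity yields the first displayed formula of the proposition, and the quotient of the other two yields the second.
\end{proof}

\section{Regularity of laws}
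Let $(\mu_i)$ be a solution, and put $m_i(\xi,\rho)=\mu_i(B(\xi,\rho))$. We fix a regular point of $\supp P$ and translate so that its $2k$ coordinates vanish. Then $0\in\supp\mu_i$ for every $i$. All arrows refer to this point.

A statement holds \emph{near $0$} if it holds whenever the points in it lie in a sufficiently small open ball around $0$. This ball will be reduced finitely many times. Positive constants $c$, $C$ may depend on $\psi$, the laws and the ball, but not on the points or on the parameters $\rho$ and $t$ below. The hypotheses are symmetric, so a statement about a general index will be proved for the index $1$.

There is $L\ge1$ such that, near $0$, both $\psi$ and $\psi^{-1}$ are $L$-Lipschitz for the norm $\max_i|x_i|$. We can also arrange that, if $i\to j$ and the other coordinates on the side of $i$ are frozen, then $\partial x_j/\partial x_i$ is invertible and
\begin{align}\label{bilip}
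|x_i-x_i'|\le L|x_j-x_j'|.
\end{align}
The measure $P$ is a product in both systems of coordinates. Hence, for either side $S$, for $x$ near $0$ and for small $\rho$,
\begin{align}\label{balls}
\prod_{i\in S}m_i(x_i,\rho)\le\prod_{j\notin S}m_j(x_j,L\rho).
\end{align}

\begin{lemma}\label{gauge}
There is a nondecreasing $h\colon(0,\infty)\to(0,1]$, with $h(\infty)=1$ and $h(2\rho)\le Ch(\rho)$, which has the following property. For every $i$ and $\mu_i$-a.e.\ $\xi$ near $0$, the function $\rho\mapsto m_i(\xi,\rho)/h(\rho)$ is bounded away from $0$ and $\infty$.
\end{lemma}
\begin{proof}
Let $i\to j$, and freeze the other coordinates on the side of $i$. Restrict $\mu_i$ to a ball on which \eqref{bilip} holds, and let $\nu$ be its image under $x_i\mapsto x_j$. Then $\nu(B(x_j,\rho))\le m_i(x_i,L\rho)$. By (D1), $m_j(x_j,\rho)=O(m_i(x_i,L\rho))$ as $\rho\to0$ for $\mu_i$-a.e.\ $x_i$ in that ball. By Fubini's theorem this holds for $P$-a.e.\ $x$ near $0$. The graph is strongly connected, so with $\Lambda=L^{2k}$ we obtain, for $P$-a.e.\ $x$ near $0$,
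\begin{align}\label{compare}
m_j(x_j,\rho)=O\left(m_i(x_i,\Lambda\rho)\right)\qquad\mbox{for all }i,j.
\end{align}

Since $x_1$ and $x_2$ are independent, there is $y\in\supp\mu_2$ such that $h(\rho)=m_2(y,\rho)$ satisfies
\begin{align}\label{sandwich}
h(\rho/\Lambda)=O(m_1(\xi,\rho)),\qquad m_1(\xi,\rho)=O(h(\Lambda\rho))
\end{align}
for $\mu_1$-a.e.\ $\xi$ near $0$. These bounds are uniform on some set $A$ with $\mu_1(A)>0$.

Partition $\R^n$ into congruent cubes $Q$ of diameter $\rho$, and let $Q^*$ be the closed $2\Lambda^2\rho$-neighbourhood of $Q$. The sets $Q^*$ have bounded overlap, so
$$\int\frac{m_1(\xi,2\Lambda^2\rho)}{m_1(\xi,\rho)}\,\mu_1(\mathrm d\xi)\le\sum_Q\mu_1(Q^*)\le C.$$
On $A$, for small $\rho$, the integrand is at least $c\,h(2\Lambda\rho)/h(\Lambda\rho)$. Thus $h(2\rho)\le Ch(\rho)$ for small $\rho$, and by monotonicity for all $\rho$. The lemma now follows from \eqref{sandwich} and \eqref{compare}.
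\end{proof}

Define
$$\theta_i(\xi)=\inf_{\rho>0}\frac{m_i(\xi,\rho)}{h(\rho)}\in[0,1].$$
This function is upper semicontinuous, and it is positive $\mu_i$-a.e.\ near $0$. By Lemma \ref{gauge}, every neighbourhood of $0$ contains a Borel set $E_i$ with $\mu_i(E_i)>0$ and
$$c\,h(\rho)\le m_i(\xi,\rho)\le Ch(\rho),\qquad \xi\in E_i,\ \rho>0.$$
We choose these sets anew whenever the neighbourhood is reduced. The estimates of the next lemma hold at every point, not only almost everywhere.

\begin{lemma}\label{upper}
For all $i$, all $\xi$ near $0$ and all $\rho>0$, we have $m_i(\xi,\rho)\le Ch(\rho)$. For either side $S$ and all $x$ near $0$,
\begin{align}\label{theta}
\theta_j(x_j)\ge c\prod_{i\in S}\theta_i(x_i),\qquad j\notin S.
\end{align}
\end{lemma}
\begin{proof}
Let $\sigma$ be the restriction of $\mu_2\otimes\dots\otimes\mu_k$ to $E=E_2\times\dots\times E_k$. For $j>k$, let $\nu_{\xi,j}$ be the image of $\sigma$ under $y\mapsto x_j(\xi,y)$. We claim that
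\begin{align}\label{nu}
\nu_{\xi,j}(B(\zeta,\rho))\le Ch(\rho),\qquad \zeta\in\R^n,\ \rho>0.
\end{align}
Indeed, $j$ receives two arrows, so $i\to j$ for some $i\ne1$. Freeze the other variables. By \eqref{bilip}, the set of $x_i\in E_i$ with $x_j\in B(\zeta,\rho)$ has diameter at most $2L\rho$. Its measure is therefore at most $Ch(2L\rho)$, which gives \eqref{nu}.

For $y\in E$ and small $\rho$, \eqref{balls} and the inequality of means give
$$\left(m_1(\xi,\rho)h(\rho)^{k-1}\right)^{1/k}\le C\sum_{j>k}m_j(x_j(\xi,y),L\rho).$$
The $\sigma$-integral of the $j$th summand equals $\int\nu_{\xi,j}(B(\zeta,L\rho))\,\mu_j(\mathrm d\zeta)\le Ch(\rho)$. Hence $m_1(\xi,\rho)\le Ch(\rho)$. Using this bound for all indices in \eqref{balls}, we get for $j\notin S$
$$c\,h(\rho)^k\prod_{i\in S}\theta_i(x_i)\le\prod_{i\in S}m_i(x_i,\rho/L)\le C\,m_j(x_j,\rho)\,h(\rho)^{k-1}.$$
This proves both assertions for small $\rho$. They extend to all $\rho$ by monotonicity.
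\end{proof}

Repeated use of \eqref{theta} weakens a lower bound for $\theta_i$ each time. The next lemma restores the bound, because its constant $c$ does not depend on $t$.

\begin{lemma}\label{cont}
There is $c\in(0,1)$ with the following property. For every $t>0$ there is $\eps(t)>0$ such that, for $\xi,\xi'$ near $0$,
$$\theta_i(\xi)\ge t,\quad\theta_i(\xi')\ge t,\quad|\xi-\xi'|<\eps(t)\quad\Longrightarrow\quad\theta_i(\xi')\ge c\,\theta_i(\xi)^k.$$
\end{lemma}
\begin{proof}
Let $i=1$, and keep the notation of the previous proof. If $\theta_1(\xi)\ge t$, then by \eqref{theta} the measure $\nu_{\xi,j}$ is carried by $\{\theta_j\ge ct\}$. So \eqref{nu} and (D2) give
\begin{align}\label{ac}
\nu_{\xi,j}\le C_0t^{-1}\mu_j
\end{align}
with a constant $C_0$.

We may assume that all the points $x_j(\xi,y)$, $y\in E$, lie in a ball $O$ on which $\theta_j>0$ holds $\mu_j$-a.e. By Lusin's theorem there are compact sets $A_j\subset O$ on which $\theta_j$ is positive and continuous, and such that
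$$2C_0t^{-1}\sum_{j>k}\mu_j(O\setminus A_j)<\sigma(E).$$
Let $\theta_1(\xi),\theta_1(\xi')\ge t$. By \eqref{ac} there is $y\in E$ such that $x_j(\xi,y)$ and $x_j(\xi',y)$ belong to $A_j$ for all $j>k$. The function $\log\theta_j$ is uniformly continuous on $A_j$. Hence, if $|\xi-\xi'|$ is smaller than a suitable $\eps(t)$,
$$\theta_j(x_j(\xi',y))\ge\tfrac12\,\theta_j(x_j(\xi,y))\ge c\,\theta_1(\xi),\qquad j>k.$$
Now apply \eqref{theta} at the point $(\xi',y)$, with $S=\{k+1,\dots,2k\}$.
\end{proof}

We can now prove the first main result. For an integer $d$, put
$$G_i=\left\{\xi\in M_i\colon\liminf_{\rho\to0}\rho^{-d}m_i(\xi,\rho)>0\right\}.$$

\begin{theorem}\label{main}
Let $(\mu_1,\dots,\mu_{2k})$ be any solution.
\begin{itemize}
\item[(i)] Let $x^0\in\supp P$ be regular. There are $d\in\{0,\dots,n\}$ and open neighbourhoods $O_i$ of $x_i^0$, $1\le i\le 2k$, with the following properties. The set $G_i\cap O_i$ is a $d$-dimensional submanifold, and $\mu_i|_{O_i}$ is its volume measure multiplied by a strictly positive $C^\infty$ function. If $d=n$, one can take $O_i\subset G_i$.
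\item[(ii)] Suppose that every point of $\supp P$ is regular. Then $d$ does not depend on $x^0$, each $G_i$ is a $d$-dimensional submanifold, and $\mu_i$ is carried by $G_i$ and has a strictly positive $C^\infty$ density on it. Moreover, $\psi$ restricts to a diffeomorphism of $G_1\times\dots\times G_k$ onto $G_{k+1}\times\dots\times G_{2k}$.
\end{itemize}
\end{theorem}
\begin{proof}
Steps 1 and 2 construct the submanifolds. Steps 3 and 4 produce the densities, and Step 5 treats the case $d=n$ and part (ii).

Let $x^0=0$, and let $\Gamma_i$ be the set of $\xi$ near $0$ with $\theta_i(\xi)>0$. Say that a sequence $p_l$ converges \emph{strongly} to $p\in\Gamma_i$ if $p_l\to p$ and $\inf_l\theta_i(p_l)>0$. Let $T_i(p)$ be the set of all limits of $(a_l-b_l)/s_l$, where $s_l\to0+$ and both $a_l$ and $b_l$ converge strongly to $p$. Clearly $T_i(p)=-T_i(p)$.

\step{1}
Call an ordered pair $(i,i')$ \emph{linked} if $i\ne i'$ and $i\to j\to i'$ for some $j$. Consider such a pair, labelled so that $2\to k+1\to1$. Fix $x_3\in E_3,\dots,x_k\in E_k$ and omit them from the notation. For $\xi,a,b$ near $0$, let $\Phi_{a,b}(\xi)$ be the first component of
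$$\psi^{-1}\left(x_{k+1}(\xi,a),\,x_{k+2}(\xi,b),\dots,x_{2k}(\xi,b)\right).$$
Then $\Phi_{b,b}(\xi)=\xi$, and the matrix
$$A(\xi,b)=\partial_a\Phi_{a,b}(\xi)\big|_{a=b}=\frac{\partial x_1}{\partial x_{k+1}}\,\frac{\partial x_{k+1}}{\partial x_2}$$
is invertible. Applying \eqref{theta} in both directions, we get
\begin{align}\label{Phi}
\theta_1(\Phi_{a,b}(\xi))\ge c\,\theta_1(\xi)^k\min\{\theta_2(a),\theta_2(b)\}^k.
\end{align}

Let $q\in\Gamma_2$ and $w\in T_2(q)$, and let $\varphi_s$ be the local flow of the vector field $A(\cdot,q)w$. We claim that for each $t\in(0,1]$ there is $\tau>0$ such that, for $p$ near $0$,
\begin{align}\label{flow}
\theta_1(p)\ge t,\quad |s|\le\tau\quad\Longrightarrow\quad\theta_1(\varphi_s(p))\ge t_1:=c\,t^k,
\end{align}
where $c$ is the constant of Lemma \ref{cont}.

It suffices to consider $s>0$. Take $a_l,b_l,s_l$ which define $w$, and write $\Phi_l=\Phi_{a_l,b_l}$. Uniformly in $\xi$,
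\begin{align}\label{euler}
\Phi_l(\xi)=\xi+s_l\left(A(\xi,q)w+o(1)\right),\qquad l\to\infty.
\end{align}
By \eqref{Phi}, there is $t_2\in(0,t_1]$ such that $\theta_1(\xi)\ge t_1$ implies $\theta_1(\Phi_l(\xi))\ge t_2$ for all large $l$. By \eqref{euler}, we can choose $\tau$ so that, for large $l$, the iterates $\Phi_l^m(p)$ with $ms_l\le\tau$ stay at distance less than $\eps(t_2)$ from $p$, and inside the ball where our estimates hold.

We show by induction that $\theta_1\ge t_1$ at each of these iterates. This is true for $m=0$. If it is true for $m$, then $\theta_1\ge t_2$ at the next iterate. Lemma \ref{cont}, applied to $p$ and that iterate, improves the bound to $c\,\theta_1(p)^k\ge t_1$.

By \eqref{euler} and the convergence of Euler's scheme, $\Phi_l^{\lfloor s/s_l\rfloor}(p)\to\varphi_s(p)$. Upper semicontinuity of $\theta_1$ now gives \eqref{flow}.

\step{2}
It follows from \eqref{flow} that
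$$A(p,q)\,T_2(q)\subset T_1(p),\qquad p\in\Gamma_1,\ q\in\Gamma_2.$$
By strong connectivity, any two distinct indices on one side are joined, in both directions, by chains of linked pairs. Therefore $d=\dim\operatorname{span}T_i(p)$ depends neither on $p\in\Gamma_i$ nor on the choice of $i$ within a side. In Step 3 we shall see that it does not depend on the side either.

Every index is the second member of a linked pair, so we keep the labelling of Step 1. Fix $p\in\Gamma_1$ and $q\in\Gamma_2$. Choose linearly independent $w_1,\dots,w_d\in T_2(q)$, and let $\varphi^1,\dots,\varphi^d$ be the corresponding flows. The vectors $A(p,q)w_j$ form a basis of $\operatorname{span}T_1(p)$. Let $N$ be the orthogonal complement of this space. Then
$$\Psi(s,\eta)=\varphi^1_{s_1}\circ\dots\circ\varphi^d_{s_d}(p+\eta),\qquad (s,\eta)\in\R^d\times N,$$
is a diffeomorphism near $(0,0)$. Let $\Delta_p$ be the image under $\Psi(\cdot,0)$ of a small open cube centred at $0$. It is an embedded $d$-dimensional disc through $p$, and we claim that
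\begin{itemize}
\item[(a)] $\inf_{\Delta_p}\theta_1>0$;
\item[(b)] every sequence converging strongly to $p$ eventually lies in $\Delta_p$.
\end{itemize}
Property (a) follows from $d$ applications of \eqref{flow}. For (b), write the sequence as $p_l=\Psi(s^{(l)},\eta_l)$, where $(s^{(l)},\eta_l)\to(0,0)$. Running the flows backwards and using \eqref{flow} $d$ times, we see that a tail of $p+\eta_l$ converges strongly to $p$. If $\eta_l\ne0$ infinitely often, a limit point of $\eta_l/|\eta_l|$ is a unit vector in $N\cap T_1(p)$, which is impossible. This proves (b).

If $p'\in\Delta_p$, then (a) and (b) show that a neighbourhood of $p'$ in $\Delta_p$ lies in $\Delta_{p'}$. It is open there, because the dimensions are equal. Hence the discs form an atlas of $\Gamma_1$, and convergence in the resulting topology is strong convergence. The set $\Gamma_1$ is a countable union of compact subsets of $\R^n$ on which $\theta_1$ is bounded away from $0$. By (b), each of them is covered by finitely many discs. Thus $\Gamma_1$, and likewise every $\Gamma_i$, is a submanifold.

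\step{3}
By (a) and Lemma \ref{upper}, $m_i(\xi,\rho)$ is comparable to $h(\rho)$ uniformly for $\xi$ in a given disc. For small $\rho$, the disc contains at least a constant times $\rho^{-d}$ centres of disjoint balls of radius $\rho$. Hence $h(\rho)\le C\rho^d$. On the other hand, countably many discs carry $\mu_i$ near $0$, so one of them has positive measure. It is covered by $O(\rho^{-d})$ balls of radius $\rho$ centred on it. Therefore
\begin{align}\label{power}
c\rho^d\le h(\rho)\le C\rho^d,\qquad 0<\rho\le1.
\end{align}
In particular, $d$ is the same on both sides, and $\Gamma_i$ coincides with $G_i$ near $0$.

Apply (D2), in both directions, to $\mu_i$ and the volume measure of a disc. By \eqref{power}, on Borel subsets of the disc each of these measures is at most a constant multiple of the other. So, near $0$, the measure $\mu_i$ has a density $e^{F_i}$ on $\Gamma_i$, where $F_i$ is Borel and locally bounded on the manifold $\Gamma_i$.

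\step{4}
By \eqref{theta}, near $0$ the maps $\psi$ and $\psi^{-1}$ send the products $\prod_{i\le k}\Gamma_i$ and $\prod_{j>k}\Gamma_j$ into each other, and they preserve strong convergence. A smooth map into Euclidean space which is continuous as a map into a submanifold is smooth as such a map. So $\psi$ restricts to a local diffeomorphism between these products. For an arrow $i\to j$, the restriction of $\partial x_j/\partial x_i$ is an injective map between $d$-dimensional tangent spaces, hence an isomorphism. The change of variables formula gives
\begin{align}\label{leafeq}
\sum_{i\le k}F_i(x_i)=\sum_{j>k}F_j(x_j)+J(x)\qquad\mbox{a.e.},
\end{align}
where $J$ is the smooth logarithm of the Jacobian of the restricted map.

Let $p\in\Gamma_1$ be near $0$. Integrate \eqref{leafeq} against a smooth probability density on $\Gamma_2\times\dots\times\Gamma_k$ with small compact support. The terms $F_2,\dots,F_k$ give constants, and $J$ gives a smooth function of $x_1$. For $j>k$, choose $i\ne1$ with $i\to j$ and replace the integration variable $x_i$ by $x_j$. For $x_1$ in a neighbourhood of $p$ in $\Gamma_1$, the term $F_j$ becomes $\int F_j(\zeta)K_j(x_1,\zeta)\,\mathrm d\zeta$. Here $K_j$ is smooth and vanishes for $\zeta$ outside a fixed compact subset of $\Gamma_j$, so the integral is smooth in $x_1$. Thus $F_1$ has a $C^\infty$ version.

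\step{5}
Let $d=n$, so that the sets $\Gamma_i$ are open in $\R^n$. In the setting of Step 1, fix $q\in\Gamma_2$. By the implicit function theorem, for every $\xi$ close enough to $0$ there is $a\in\Gamma_2$ with $\Phi_{a,q}(\xi)=0$. Since $0\in\supp\mu_1$, we may take $\xi\in\Gamma_1$. Then \eqref{Phi} gives $0\in\Gamma_1$. This completes (i).

For (ii), note that $d$ is determined by the restriction of $\mu_1$ to any neighbourhood of $x^0_1$, and equally by $\mu_2$ near $x_2^0$. As $\supp P$ is a product set, $d$ is constant on it. By \eqref{power}, the notion of strong convergence does not depend on $x^0$. The local manifold structures therefore agree on overlaps, and so do the densities. Countably many of the sets $O_i$ cover $\supp\mu_i$, so $G_i$ is a submanifold. The last assertion follows from Step 4, applied at every point of $\supp P$.
\end{proof}

\begin{remark}
Two examples show the limits of the theorem. They live on the group $(\R^2/\mathbb Z^2)\times\R$, which is diffeomorphic to an open subset of $\R^3$.

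For $\psi(x,y)=(x+y,y)$ only one of the four blocks is singular. If $X$ is uniform on the torus, then every law of $Y$ on the torus gives a solution. So the rank condition cannot be dropped.

Next, let $\psi(x,y)=(x+y,x-Ay)$, where $A$ acts as $\left(\begin{smallmatrix}1&1\\1&0\end{smallmatrix}\right)$ on the torus and as the identity on $\R$. This is a diffeomorphism, and it is regular everywhere. Let $e\in\R^2$ be an eigenvector for $\tau=(1+\sqrt5)/2$. Let $Z_1$, $Z_2$ be independent centred Gaussian variables with variances $\tau$ and $1$. Then $X=Z_1e$ and $Y=Z_2e$, taken modulo $\mathbb Z^2$, give a solution. Here $d=1$ and $G_i$ is a dense line in the torus, so it is not embedded.
\end{remark}

\begin{remark}
Let $k=2$ and $x_4=x_1+x_2$ in part (ii). By Step 4, the tangent spaces of $G_1$ and $G_2$ at all their points equal one linear subspace. Thus $G_1$ lies in countably many translates of it. Consequently $d=n$, unless some non-zero linear form has a discrete law under $\mu_1$.
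\end{remark}

\section{Functional equations}
From now on $k=2$. The next lemma uses the prolongation argument of web geometry. For $n=1$ its bound is Bol's bound, which was applied to independence problems in \cite{Gy26}.

\begin{lemma}\label{finite}
Let $\psi$ be admissible, and let $J$ be analytic on $M_1\times M_2$. Every $C^\infty$ solution of
\begin{align}\label{abel}
F_1(x_1)+F_2(x_2)=F_3(x_3)+F_4(x_4)+J(x_1,x_2)
\end{align}
is analytic. For $J=0$, the solutions modulo constants form a space of dimension at most $n(n+5)/2$.
\end{lemma}
\begin{proof}
We work near a regular point. Fix $i$, and let $j,l,m$ be the other three indices. There are analytic vector fields $V_j,V_l,V_m$ such that $V_sx_s=0$, while $V_jx_i$, $V_lx_i$, $V_mx_i$ are prescribed constant vectors. Apply $V_jV_lV_m$ to \eqref{abel}. The third order term coming from $F_s$ is $D^3F_s(V_jx_s,V_lx_s,V_mx_s)$, and it vanishes unless $s=i$.

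Hence the vector $\Theta$ of all first and second derivatives of $F_1,\dots,F_4$ satisfies a system $\mathrm d\Theta=\omega\,\Theta+\omega_0$ with analytic coefficients, and $\omega_0=0$ if $J=0$. Solving it along segments which start at the regular point, we see that $\Theta$ is analytic nearby and is determined by its value at that point. By admissibility, $F_1$ and $F_2$ are analytic everywhere. Then so are $F_3$ and $F_4$, by \eqref{abel}.

Let $J=0$. By analytic continuation, a solution is determined up to constants by the value of $\Theta$ at one regular point. There $DF_1$ and $DF_2$ determine $DF_3$ and $DF_4$, which accounts for at most $2n$ dimensions. If all first derivatives vanish at the point, the Hessians $Q_i$ satisfy
$$Q_1(\xi_1,\eta_1)+Q_2(\xi_2,\eta_2)=Q_3(\xi_3,\eta_3)+Q_4(\xi_4,\eta_4)$$
for all tangent vectors $\xi,\eta$, where $\xi_i=\mathrm dx_i(\xi)$. Taking $\xi_3=\eta_4=0$ shows that $Q_1$ determines $Q_2$, and then also $Q_3$ and $Q_4$. This accounts for at most $n(n+1)/2$ further dimensions.
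\end{proof}

\begin{lemma}\label{bdry}
The map $\psi_{a,b}$ is admissible. It extends analytically to neighbourhoods of $\DD\times\{\I\}$ and $\{\I\}\times\DD$. For $\yy=\I-\eps\sbf$,
\begin{align}\label{b1}
\begin{split}
\ub&=\xx+\eps\,\xx\circ(g(\xx)\circ\sbf-\sbf)+O(\eps^2),\\
\vb&=\I-\eps\,g(\xx)\circ\sbf+O(\eps^2).
\end{split}
\end{align}
For $\xx=\I-\eps\sbf$, with $\sbf'=g(\yy)^{-1}\circ\sbf$,
\begin{align}\label{b2}
\begin{split}
\ub&=\I-\eps\sbf'+O(\eps^2),\\
\vb&=\yy+\tfrac\eps2\left((\sbf'-\sbf)\yy+\yy(\sbf'-\sbf)\right)+O(\eps^2).
\end{split}
\end{align}
\end{lemma}
\begin{proof}
The formulas \eqref{map} make sense near $\yy=\I$. There $\xx-\ww=\eps\,\xx\circ\sbf$, so $\ub-\ww=\eps\,\xx\circ(g(\xx)\circ\sbf)+O(\eps^2)$. Together with $\I-\vb=\ub^{-1}\circ(\ub-\ww)$ this gives \eqref{b1}. Near $\xx=\I$ we rewrite \eqref{map} as
$$\I-\ub=\left(\I+(a-b)\,\tb\,\ell_a(\ww)^{-1}\right)^{-1}\tb,\qquad \tb=g(\ww)^{-1}\circ(\I-\xx).$$
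This gives the second extension and \eqref{b2}.

For $\xx\in\DD$, the eigenvalues of $g(\xx)$ are all larger than $1$ or all smaller than $1$. So $\sbf\mapsto g(\xx)\circ\sbf-\sbf$ is invertible. By \eqref{b1}, all blocks of $D\psi_{a,b}$ except $\partial\vb/\partial\xx$ are invertible at $(\xx,\I)$. At $(\xx,(1-\eps)\I)$ the remaining block is $-\eps Dg(\xx)+O(\eps^2)$, where
$$Dg(\xx)\sbf=(a-b)\,\ell_a(\xx)^{-1}\sbf\,\ell_a(\xx)^{-1}.$$
Hence $(\xx,(1-\eps)\I)$ is regular for small $\eps>0$.

Likewise, \eqref{b2} shows that all blocks except $\partial\ub/\partial\yy$ are invertible at $(\I,\yy)$. At $((1-\eps)\I,\yy)$ that block is $-\eps D(1/g)(\yy)+O(\eps^2)$. Since $1/g$ is $g$ with $a$ and $b$ interchanged, this point is also regular for small $\eps>0$.
\end{proof}

Define functions $\eta_{m,i}$ on $(0,1)$, for $1\le m\le3$ and $1\le i\le4$, by
$$\left(\eta_{m,i}(t)\right)=\begin{pmatrix}
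\log t&\log t&\log t&\log t\\[2pt]
\log\frac{1-t}t&-\log\ell_b(t)&\log\frac{1-t}t&-\log\ell_a(t)\\[2pt]
\log\frac t{\ell_a(t)}&\log(1-t)&\log\frac t{\ell_b(t)}&\log(1-t)
\end{pmatrix}.$$

\begin{theorem}\label{fun}
Let $F_1,\dots,F_4$ be $C^\infty$ functions on $\DD$. They satisfy
\begin{align}\label{feq}
F_1(\xx)+F_2(\yy)=F_3(\ub)+F_4(\vb),\qquad(\ub,\vb)=\psi_{a,b}(\xx,\yy),
\end{align}
if and only if
$$F_i(\xx)=\sum_{m=1}^3c_m\tr\eta_{m,i}(\xx)+C_i$$
for real constants with $C_1+C_2=C_3+C_4$.
\end{theorem}
\begin{proof}
These functions solve \eqref{feq} by Proposition \ref{inv}. For the converse, Step 1 treats $r=1$. Step 2 obtains the formula with matrix coefficients, and Step 3 shows that these coefficients are scalar.

\step{1}
The three rows of $(\eta_{m,i})$ are linearly independent modulo constants, as one sees by letting $t\to1$ in the first two columns. By Lemmas \ref{finite} and \ref{bdry}, they span the solutions for $r=1$, modulo constants. Assume from now on that $r\ge2$.

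\step{2}
Fix an orthonormal basis $e_1,\dots,e_r$, and restrict \eqref{feq} to matrices which are diagonal in it. On them $\psi_{a,b}$ acts entry by entry as the scalar map $(x,y)\mapsto(u,v)$. For $j\ne l$, apply $\partial^2/\partial x_j\partial y_l$ and $\partial^2/\partial y_j\partial x_l$. With superscripts marking the diagonal entries, we get
\begin{align*}
u_x^ju_y^l\,\partial_j\partial_lF_3+v_x^jv_y^l\,\partial_j\partial_lF_4&=0,\\
u_y^ju_x^l\,\partial_j\partial_lF_3+v_y^jv_x^l\,\partial_j\partial_lF_4&=0.
\end{align*}
Suppose that $(x_j,y_j)$ and $(x_l,y_l)$ are regular for the scalar map. The determinant of this system then vanishes only if $u_yv_x/(u_xv_y)$ takes the same value at both points. This ratio is not constant: it is non-zero at regular points, and by \eqref{b1} it tends to $0$ as $y\to1$. So the determinant, being analytic, is non-zero on a dense set.

It follows that the restrictions of $F_3$ and $F_4$ are sums of functions of single diagonal entries. By \eqref{feq}, the same holds for $F_1$ and $F_2$.

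Fix $t_1,t_2\in(0,1)$, and let $(t_3,t_4)$ be their image under the scalar map. For a unit vector $e$ put
$$f_{i,e}(t)=F_i\left(t_i\I+(t-t_i)ee^\top\right)-F_i(t_i\I).$$
We have shown that, in every orthonormal basis,
\begin{align}\label{frame}
F_i\Big(\sum_js_je_je_j^\top\Big)=F_i(t_i\I)+\sum_jf_{i,e_j}(s_j).
\end{align}
The functions $f_{1,e},\dots,f_{4,e}$ solve the scalar equation. By Step 1, $f_{i,e}'=\sum_mc_m(e)\eta_{m,i}'$. By linear independence, each $c_m(e)$ is a linear combination of finitely many values $f'_{i,e}(t)$, with coefficients and points that do not depend on $e$. But \eqref{frame} gives $f_{i,e}'(t)=\scalar{\nabla F_i(t\I),ee^\top}$. Hence $c_m(e)=\scalar{\cb_m,ee^\top}$ for symmetric matrices $\cb_m$, and \eqref{frame} becomes
$$F_i(\xx)=\sum_{m=1}^3\scalar{\cb_m,\eta_{m,i}(\xx)}+C_i.$$

\step{3}
Put $R_m=\eta_{m,1}(\xx)+\eta_{m,2}(\yy)-\eta_{m,3}(\ub)-\eta_{m,4}(\vb)$. These matrices have trace zero, and they vanish when $\xx$ and $\yy$ are multiples of $\I$. So $C_1+C_2=C_3+C_4$ and
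\begin{align}\label{R}
\scalar{\cb_1,R_1}+\scalar{\cb_2,R_2}+\scalar{\cb_3,R_3}=0.
\end{align}

Take any orthonormal basis, and let $\eb=e_1e_2^\top+e_2e_1^\top$. If $\zz\in\VV$ is diagonal with $z_1\ne z_2$, then
\begin{align}\label{log}
\frac{\mathrm d}{\mathrm dt}\Big|_{t=0}\log\left(\zz\circ(\I+t\eb)\right)=\gamma(\zz)\,\eb,\qquad\gamma(\zz)=\sqrt{z_1z_2}\,\frac{\log z_1-\log z_2}{z_1-z_2}.
\end{align}
Here $\gamma(\zz)<1$, because the geometric mean is smaller than the logarithmic mean.

Let $\yy=\I-\eps\sbf$ with $\sbf\in\VV$, and let $\eps\to0$. By \eqref{b1}, $R_1$ and $R_2$ tend to $0$, and \eqref{R} gives
$$\scalar{\cb_3,\ \log g(\xx)+\log\sbf-\log(g(\xx)\circ\sbf)}=0.$$
Choose $\xx$ diagonal with $x_1\ne x_2$, put $\sbf=\I+t\eb$, and differentiate at $t=0$. Since $g$ is injective, \eqref{log} yields $\scalar{\cb_3,\eb}=0$. The basis was arbitrary, so $\cb_3$ is a multiple of $\I$ and drops out of \eqref{R}.

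Next, let $\xx=\I-\eps\sbf$ and $\eps\to0$. By \eqref{b2},
$$R_1\to0,\qquad R_2\to\log g(\yy)^{-1}+\log\sbf-\log(g(\yy)^{-1}\circ\sbf).$$
The same argument shows that $\cb_2$ is a multiple of $\I$.

Now $\scalar{\cb_1,R_1}=0$. Take $\xx$ diagonal with $x_1\ne x_2$, and $\yy=\I-\eps\eb$. This identity remains valid there by analytic continuation. From \eqref{b1} and \eqref{log},
$$R_1=\eps\left(\sqrt{g(x_1)g(x_2)}-1\right)(1-\gamma(\xx))\,\eb+O(\eps^2).$$
The coefficient of $\eps\eb$ is not zero. Hence $\scalar{\cb_1,\eb}=0$, and $\cb_1$ is a multiple of $\I$ too.
\end{proof}

\section{Probability laws preserved by an analytic map}
The next theorem supplies the densities which the functional equation method requires.

\begin{theorem}\label{dich}
Let $\psi$ be admissible. Let $X$ and $Y$ be independent, and suppose that the components of $(U,V)=\psi(X,Y)$ are independent. Then exactly one of the following holds:
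\begin{itemize}
\item[(i)] the laws of $X$ and $Y$ are both thin;
\item[(ii)] $X$, $Y$, $U$, $V$ have strictly positive analytic densities on the whole of $M_1$, $M_2$, $M_3$, $M_4$.
\end{itemize}
The solutions of type (ii), if there are any, form an exponential family with at most $n(n+5)/2$ parameters.
\end{theorem}
\begin{proof}
Suppose that $\mu_2$ is not thin; the other case is symmetric. Let $K\subset\supp\mu_2$ be the set of points which have no neighbourhood on which $\mu_2$ is thin. By Lindel\"of's theorem, $\mu_2$ is thin outside $K$. So $K$ is not thin.

Let $x\in\supp\mu_1$. The points $y$ for which $(x,y)$ is not regular form the zero set of a non-zero analytic function, and this set is thin. Hence $(x,y)$ is regular for some $y\in K$. At this point Theorem \ref{main}(i) must hold with $d=n$. So $\mu_1$ has a positive smooth density in a neighbourhood of $x$.

Thus $\supp\mu_1$ is open and closed in $M_1$, and $\mu_1$ has a positive smooth density on all of $M_1$. In particular $\mu_1$ is not thin, and the same reasoning applies to $\mu_2$. The product $\mu_3\otimes\mu_4$, and therefore each factor, now has a positive smooth density. So \eqref{intro} holds everywhere, and the densities are analytic by Lemma \ref{finite}.

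The logarithms of the densities of two such solutions differ by a solution of \eqref{abel} with $J=0$. Conversely, every integrable modification of this form is a solution after normalization. The bound again follows from Lemma \ref{finite}.
\end{proof}

The bound is attained by the Kac--Bernstein map, whose parameters are two means and one covariance matrix.

\begin{remark}
Admissibility is usually quick to check. Take the map of \cite{Kou12,K18},
$$\ub=\left(\I+(\xx+\yy)^{-1}\right)\circ\left(\I+\xx^{-1}\right)^{-1},\qquad\vb=\xx+\yy.$$
The block $\partial\ub/\partial\yy$ is always invertible. Indeed, for $\tb,\zz\in\VV$ the map $\tb\mapsto\tb\zz\tb$ has derivative $\sbf\mapsto\sbf\zz\tb+\tb\zz\sbf$, which is invertible because $\zz\tb$ has positive eigenvalues. The block $\partial\ub/\partial\xx$ has an invertible limit when $\xx\to0$ with $\yy$ fixed, and also when $\yy=t\I$, $t\to\infty$, with $\xx$ fixed. So the density hypothesis in \cite{K18} follows from independence as soon as one of the two laws is not thin.
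\end{remark}

\section{The Matsumoto--Yor property of generalized beta random matrices}
For $a\ge0$, the generalized beta law on $\DD$ is
$$\mathrm{GB}_a(p,q,s)(\mathrm d\xx)=c_{a,p,q,s}\,\det(\xx)^p\det(\I-\xx)^q\det\ell_a(\xx)^{-s}\,\lambda(\mathrm d\xx).$$
For $a>0$ it exists if and only if $p,q>(r-1)/2$, and it is a matrix Gauss hypergeometric law \cite{GN12}. For $a=0$ the condition is $p-s,\,q>(r-1)/2$. The values $a=0$ and $a=1$ give matrix beta laws.

The map at the top of the hierarchy of \cite{SU24} is
$$H_I^+(x,y)=\left(\frac y\alpha\,\frac{\beta+\alpha x+\beta y+\alpha\beta xy}{1+x+y+\beta xy},\ \frac x\beta\,\frac{\alpha+\alpha x+\beta y+\alpha\beta xy}{1+x+y+\alpha xy}\right),\qquad x,y>0.$$
For $r=1$, a substitution shows that $(u,v)=H_I^+(x,y)$ is equivalent to
$$\left(\frac u{1+u},\frac v{1+v}\right)=\psi_{1/\beta,1/\alpha}\left(\frac y{1+y},\frac x{1+x}\right).$$
The case $a=0$ corresponds to $\beta=\infty$. As shown in \cite{KLPW}, this limit is equivalent to the generalized beta map of Koudou and Vallois \cite{KV12}. Thus $\psi_{a,b}$ extends both maps to matrices.

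\begin{theorem}\label{beta}
Let $a,b\ge0$ be distinct. Let $X$ and $Y$ be independent random matrices with values in $\DD$, whose laws are not both thin. The components of $(U,V)=\psi_{a,b}(X,Y)$ are independent if and only if
$$(X,Y)\sim\mathrm{GB}_a(p-q+s,\,q,\,s)\otimes\mathrm{GB}_b(p,\,s,\,q)$$
for some real $p,q,s$ for which both laws exist. In that case
$$(U,V)\sim\mathrm{GB}_b(p-q+s,\,q,\,s)\otimes\mathrm{GB}_a(p,\,s,\,q).$$
\end{theorem}
\begin{proof}
Up to a constant, the stated density of $(X,Y)$ with respect to $\lambda\otimes\lambda$ is the product of the three invariants of Proposition \ref{inv}, raised to the powers $p$, $q$ and $s$. Since $\lambda\otimes\lambda$ is invariant, $(U,V)$ has the stated product law.

Conversely, let $U$ and $V$ be independent. By Lemma \ref{bdry} and Theorem \ref{dich}, the four laws are $e^{F_i}\lambda$ with $F_i$ analytic on $\DD$. Invariance of $\lambda\otimes\lambda$ gives \eqref{feq}. Theorem \ref{fun} then identifies the laws, with $(p,q,s)=(c_1,c_2,c_3)$.
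\end{proof}

Thin solutions do exist: take diagonal matrices whose pairs of diagonal entries are independent solutions of the scalar problem. For $r=1$, Theorem \ref{beta} is contained in \cite{KLPW}, where only constant variables have to be excluded.

\end{document}
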